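\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Hilbert-Kunz multiplicity of quadrics and a rule of signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Meng's theorem, conjectured by Yoshida, that the Hilbert-Kunz multiplicity of a Fermat quadric decreases with the odd characteristic $p$. The multiplicity is determined by the condition that a certain polynomial takes equal values at $p^{-2}$ and at $1$. The coefficients of this polynomial change sign at most once, and Rolle's theorem completes the proof. The argument needs no asymptotic estimates and no numerical verification.
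\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The Hilbert-Kunz multiplicity}
For a Noetherian local ring $(R,\mathfrak m)$ of characteristic $p$, write $\mathfrak m^{[q]}$ for the ideal generated by the $q$-th powers of the elements of $\mathfrak m$.
\begin{definition}[\cite{Mon83}]
The Hilbert-Kunz multiplicity of $R$ is
$$e_{HK}(R)=\lim_{e\to\infty}\frac{\ell(R/\mathfrak m^{[p^e]})}{p^{e\dim R}}.$$
\end{definition}
Monsky proved that this limit exists. It equals $1$ for regular rings, and values close to $1$ indicate mild singularities.

\subsection{The conjectures of Watanabe and Yoshida}
Let $p$ be an odd prime and put
$$Q_{p,d}=\mathbb F_p[[x_1,\ldots,x_d]]/(x_1^2+\cdots+x_d^2),\qquad b_{p,d}=e_{HK}(Q_{p,d}).$$
Define the Euler zigzag numbers $A_m$, which are positive integers, by
$$\sec z+\tan z=\sum_{m\ge0}A_m\frac{z^m}{m!}.$$
For $d\geq2$, Gessel and Monsky \cite{GM} showed that $b_{p,d}\to1+A_{d-1}/(d-1)!$ as $p\to\infty$.

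\begin{conjecture}[(1) and (2) from \cite{WY05}, (3) from \cite{Yos}]\label{conj}
Fix $d\geq 2$.
\begin{enumerate}
\item The ring $Q_{p,d}$ has the least Hilbert-Kunz multiplicity among formally unmixed singular local rings of characteristic $p$ and dimension $d-1$.
\item $b_{p,d}\ge 1+A_{d-1}/(d-1)!$.
\item The function $p\mapsto b_{p,d}$ is decreasing.
\end{enumerate}
\end{conjecture}

The state of the three parts is as follows.
\begin{enumerate}
\item This is known for complete intersections \cite{ES05,CR25} and in low dimension; see \cite[\S1]{PSSY} for references.
\item Trivedi \cite{Tri} proved this for $p$ large relative to $d$, and Meng \cite{Meng25} proved it in general. Kahane \cite{Kah} found another proof.
\item Trivedi \cite{Tri} proved this for $p\gg0$, and Meng \cite{Meng26} proved it in general. A second proof is given in an appendix to the revised version of \cite{PSSY}.
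\end{enumerate}

\subsection{Results}
Our purpose is to simplify the proof of part (3). The function $b_{p,d}$ has a natural extension to all odd integers $p\ge3$, and, as in \cite[Theorem 5.1]{Meng26}, we work in that generality.

\begin{theorem}[See Theorem \ref{main}]
For every $d\ge1$, the function $p\mapsto b_{p,d}$ is weakly decreasing on the odd integers $p\geq3$. It is strictly decreasing when $d\ge5$.
\end{theorem}

The proof runs as follows. For an odd integer $p\ge1$, set
$$X_p=\Big\{\frac{\pi}{2p}+\frac{2\pi j}{p}:0\le j<p\Big\},\qquad U_{p,d}=\sum_{x\in X_p}\csc^dx.$$
We first give a short derivation of Meng's trigonometric formula, in a form that does not depend on any parities.

\begin{theorem}[See Theorem \ref{formula}]
For every odd prime $p$,
$$2-b_{p,d}=\frac{p^d-U_{p,d}}{p^d-U_{p,d-2}}.$$
\end{theorem}

So $c=2-b_{p,d}$ is the number for which $p^{-d}(U_{p,d}-cU_{p,d-2})$ equals $1-c$. The latter is also the value of the same expression at $p=1$. We now hold $c$ fixed and let $p$ vary.

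\begin{theorem}[See Proposition \ref{poly} and Lemma \ref{signs}]
For $d\ge3$ and any real $c$, the expression $p^{-d}(U_{p,d}-cU_{p,d-2})$ is a polynomial in $p^{-2}$ in which no negative coefficient precedes a positive one.
\end{theorem}

On the positive axis such a polynomial cannot fall and then rise. Since ours has equal values at $p^{-2}$ and $1$, it must be rising to the left of $p^{-2}$, and this is the required monotonicity.

The only results on Hilbert-Kunz theory that we assume are the existence of the limit and the product rules of Han, Monsky and Teixeira stated in Proposition \ref{rules}. In \cite{Meng26} the formula is derived separately for the two classes of $p$ modulo $4$. Monotonicity is then proved by two different sets of error estimates, for $p\le2^{d/4}$ and for $p\ge2^{d/4}$, with direct computations for $p=3$ and for $d\le15$. All of these case distinctions disappear here. The second proof, in \cite{PSSY}, starts from a matrix form of the Han-Monsky algorithm and uses results of Cox-Steib and Redner \cite{CSR} on those matrices. We assume neither. We know that appendix only from its description in \cite[\S1]{PSSY}, so this comparison concerns the inputs, and we claim no priority for any step that the two arguments may share.

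Several of the intermediate statements are known, although we prove them. Proposition \ref{fixed} is equivalent to \cite[Corollary 3.3]{PSSY}, which goes back to \cite{HM93}. The characters in Section \ref{sec:analytic} are those of Green \cite{Green}, and their use for this problem is due to Meng \cite[\S4]{Meng26}; an equivalent formula appears in \cite{CSR}. Summing powers of cosecants by means of a differential operator is a classical device \cite{Dow}. Lemma \ref{signs} belongs to the circle of ideas around Descartes' rule of signs \cite[Part V]{PS}.

\subsection{Outline of the paper}
Section \ref{sec:ring} recalls the representation ring and proves one identity in it. Section \ref{sec:hk} turns this identity into a linear equation for $b_{p,d}$. Section \ref{sec:analytic} evaluates the coefficients of that equation, and Section \ref{sec:mono} proves monotonicity.

\section{The representation ring}\label{sec:ring}
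In Sections \ref{sec:ring} and \ref{sec:hk}, $p=2r+1$ is an odd prime, $q=p^e$, and $k=\mathbb F_p$.

\subsection{$k$-objects and the product rules}
Following \cite{HM93}, a \textbf{$k$-object} is a finite-dimensional $k[T]$-module with nilpotent $T$. The \textbf{representation ring} $\Gamma$ is the Grothendieck ring of $k$-objects under $\oplus$ and $\otimes_k$, with $T$ acting on a tensor product by $T\otimes1+1\otimes T$. Let $\delta_n$ be the class of $k[T]/(T^n)$, and put $\lambda_i=(-1)^i(\delta_{i+1}-\delta_i)$. Then $\lambda_0=1,\lambda_1,\lambda_2,\ldots$ is a $\mathbb Z$-basis of $\Gamma$, and $\delta_n=\sum_{i<n}(-1)^i\lambda_i$. The objects killed by $T^q$ span a subring $\Gamma_e$, with basis $\lambda_0,\ldots,\lambda_{q-1}$. The linear map $\mu:\Gamma\to\mathbb Z$ given by $\mu(M)=\dim_kM/TM$ extracts the coefficient of $\lambda_0$.

\begin{proposition}[\cite{HM93}, Theorems 2.5 and 3.4; \cite{MT06}, \S2 and Theorem 2.13]\label{rules}
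\leavevmode
\begin{enumerate}
\item $\lambda_1\lambda_i=\lambda_{i-1}+\lambda_i+\lambda_{i+1}$ for $1\le i\le p-2$, and $\lambda_1\lambda_{p-1}=\lambda_{p-2}$.
\item $\lambda_{qa}\lambda_j=\lambda_{qa+j}$ and $\lambda_{qa+q-1}\lambda_j=\lambda_{qa+q-1-j}$ for $a\ge0$ and $0\le j<q$.
\item The linear map $\theta:\Gamma\to\Gamma$ sending $\lambda_a$ to $\lambda_{pa}$ for even $a$, and to $\lambda_{pa+p-1}$ for odd $a$, is a ring homomorphism.
\end{enumerate}
\end{proposition}

\subsection{Splitting off the leading digit}
\begin{definition}
We set
$$y_q=\delta_{(q-1)/2}+\delta_{(q+1)/2}-\delta_q=\sum_{j=0}^{q-1}\sgn(q-1-2j)(-1)^j\lambda_j\in\Gamma_e.$$
\end{definition}

\begin{lemma}\label{digit}
\leavevmode
\begin{enumerate}
\item $\delta_q^2=q\delta_q$ and $\delta_qy_q=0$.
\item $\mu(\theta^e(v)w)=\mu(v)\mu(w)$ for $v\in\Gamma$ and $w\in\Gamma_e$.
\item $y_{pq}=\theta^e(y_p)\,\delta_q+\theta^e(\lambda_r)\,y_q$.
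\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $n\le q$ and $T=T_1+T_2$, then $(T_1^q,T_2^n)=(T^q,T_2^n)$ in $k[T_1,T_2]$. Hence $\delta_q\delta_n=n\delta_q$, which gives both claims.

(2) The map $\theta$ preserves the parity of the index. So $\theta^e(\lambda_a)$ is $\lambda_{qa}$ for even $a$ and $\lambda_{qa+q-1}$ for odd $a$. By Proposition \ref{rules}(2), for $0\le j<q$,
\begin{equation}\label{block}
\theta^e(\lambda_a)\lambda_j=\begin{cases}\lambda_{qa+j}&a\text{ even},\\ \lambda_{qa+q-1-j}&a\text{ odd}.\end{cases}
\end{equation}
This is $\lambda_0$ exactly when $a=j=0$.

(3) The reflection $j\mapsto q-1-j$ preserves parity and reverses the sign of $q-1-2j$. So \eqref{block} gives, for every $a$,
\begin{align*}
\sum_{j<q}(-1)^{qa+j}\lambda_{qa+j}&=(-1)^a\theta^e(\lambda_a)\,\delta_q,\\
\sum_{j<q}\sgn(q-1-2j)(-1)^{qa+j}\lambda_{qa+j}&=\theta^e(\lambda_a)\,y_q.
\end{align*}
Write the indices in $y_{pq}$ as $qa+j$, with $0\le a<p$ and $0\le j<q$. The sign of $pq-1-2(qa+j)$ is that of $p-1-2a$ if $a\neq r$, and that of $q-1-2j$ if $a=r$. Use the first identity for each $a\ne r$ and the second for $a=r$.
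\end{proof}

\section{Hilbert-Kunz multiplicity of quadrics}\label{sec:hk}
\begin{proposition}\label{fixed}
For every $d\ge1$,
$$p^{d-1}(b_{p,d}-1)=\mu(y_p^d)+\mu(\lambda_r^d)\,(b_{p,d}-1).$$
\end{proposition}
\begin{proof}
Let $T$ act on $k[x]/(x^q)$ as $x^2$. Separating the odd and even powers of $x$ shows that this object has class $\delta_{(q-1)/2}+\delta_{(q+1)/2}=\delta_q+y_q$. Its $d$-th tensor power is $k[x_1,\ldots,x_d]/(x_1^q,\ldots,x_d^q)$, with $T$ acting as $\sum x_i^2$. By Lemma \ref{digit}(1),
$$\ell(Q_{p,d}/\mathfrak m^{[q]})=\mu\big((\delta_q+y_q)^d\big)=q^{d-1}+\mu(y_q^d).$$
Thus $\mu(y_q^d)/q^{d-1}\to b_{p,d}-1$ as $q\to\infty$.

Raise Lemma \ref{digit}(3) to the $d$-th power. The mixed terms vanish because $\delta_qy_q=0$, and $\theta$ is multiplicative, so
$$y_{pq}^d=q^{d-1}\theta^e(y_p^d)\,\delta_q+\theta^e(\lambda_r^d)\,y_q^d.$$
By Lemma \ref{digit}(2), $\mu(y_{pq}^d)=q^{d-1}\mu(y_p^d)+\mu(\lambda_r^d)\mu(y_q^d)$. Divide by $q^{d-1}$ and let $q\to\infty$.
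\end{proof}

\section{Analytic description of $b_{p,d}$}\label{sec:analytic}
Every $x\in X_p$ satisfies $px\equiv\pi/2\pmod{2\pi}$. In particular $1=|\sin px|\le p|\sin x|$, so $|U_{p,d-2}|\le p^{d-1}$ for $d\ge2$. Also $U_{p,-1}=0$ for $p\geq3$. Hence
\begin{equation}\label{denominator}
p^d-U_{p,d-2}>0\qquad\text{for all odd $p\ge3$ and all $d\ge1$.}
\end{equation}

\subsection{Computation of $b_{p,d}$}
\begin{theorem}\label{formula}
For an odd prime $p$ and $d\ge1$,
\begin{equation}\label{eq:formula}
2-b_{p,d}=\frac{p^d-U_{p,d}}{p^d-U_{p,d-2}}.
\end{equation}
\end{theorem}
\begin{proof}
For real $\phi$ with $\sin2p\phi=0$ and $\sin\phi\ne0$, define a linear map $\chi_\phi:\Gamma_1\to\mathbb R$ by
$$\chi_\phi(\lambda_i)=\frac{\sin(2i+1)\phi}{\sin\phi}.$$
Then $\chi_\phi(1)=1$ and $\chi_\phi(\lambda_1)=1+2\cos2\phi$. We have
$$(1+2\cos2\phi)\sin(2i+1)\phi=\sin(2i-1)\phi+\sin(2i+1)\phi+\sin(2i+3)\phi,$$
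and for $i=p-1$ the last two terms cancel. By Proposition \ref{rules}(1), $\chi_\phi(\lambda_1w)=\chi_\phi(\lambda_1)\chi_\phi(w)$ for all $w\in\Gamma_1$, and $\lambda_1$ generates $\Gamma_1$. So $\chi_\phi$ is a ring homomorphism.

For $x\in X_p$, put $\chi'_x=\chi_{\pi/2-x}$, so that $\chi'_x(\lambda_i)=(-1)^i\cos((2i+1)x)/\cos x$. We claim that on $\Gamma_1$
\begin{equation}\label{trace}
\mu=\frac1p\sum_{x\in X_p}\big(\sin^2x\cdot\chi_x+\cos^2x\cdot\chi'_x\big),
\end{equation}
where the second term is omitted when $\cos x=0$. Indeed, the summand takes the value $\cos2ix$ on $\lambda_i$ for even $i$, and the value $-\cos(2i+2)x$ for odd $i$. Since $\sum_{x\in X_p}\cos mx=0$ unless $p\mid m$, the right side is $1$ for $i=0$ and $0$ for $0<i<p$.

From $\sin px=1$ and $\cos px=0$ we get $\chi_x(\lambda_r)=\csc x$ and $\chi'_x(\lambda_r)=0$. The reflection $i\mapsto p-1-i$ fixes $\sin(2i+1)x$, and it negates both $\cos(2i+1)x$ and the coefficient of $\lambda_i$ in $y_p$. Hence $\chi_x(y_p)=0$, and
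$$\chi'_x(y_p)=\frac{2}{\cos x}\sum_{i<r}\cos(2i+1)x=\frac{\sin(p-1)x}{\sin x\cos x}=\csc x.$$
Now \eqref{trace} gives $p\,\mu(\lambda_r^d)=U_{p,d-2}$ and $p\,\mu(y_p^d)=U_{p,d}-U_{p,d-2}$. Substitute these in Proposition \ref{fixed} and solve for $b_{p,d}$, using \eqref{denominator}.
\end{proof}

From now on $p$ need not be prime, and we take \eqref{eq:formula} as the definition of $b_{p,d}$ for all odd $p\ge3$.

\begin{remark}
This is the extension used in \cite[\S4.2]{Meng26}. As $x$ runs over $X_p$, $\sin x$ takes the value $(-1)^{(i-1)/2}\sin(i\pi/2p)$ twice for each odd $i$ with $0<i<p$, and the value $(-1)^{(p-1)/2}$ once. So, in the notation of that paper, $U_{p,d}$ is $2S_{p,d}+1$ for even $d$ and $2T_{p,d}+(-1)^{(p-1)/2}$ for odd $d$.
\end{remark}

\subsection{A polynomial in $p^{-2}$}
We use two classical identities. The first, with $\partial=d/dz$, is
\begin{equation}\label{ode}
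(\partial^2+j^2)\csc^jz=j(j+1)\csc^{j+2}z.
\end{equation}
The second is, for $\epsilon\in\{1,2\}$ and odd $p\ge1$,
\begin{equation}\label{mult}
\sum_{j=0}^{p-1}\csc^\epsilon\Big(z+\frac{2\pi j}{p}\Big)=p^\epsilon\csc^\epsilon pz.
\end{equation}
It follows from the expansion $\csc^\epsilon z=\sum_{m\in\mathbb Z}(-1)^{\epsilon m}(z+m\pi)^{-\epsilon}$, because $2j+pm$ runs once through $\mathbb Z$ and has the parity of $m$.

\begin{definition}\label{def:phi}
Let $d\ge3$, and write $d=2n+\epsilon$ with $\epsilon\in\{1,2\}$. Let $J=\{\epsilon,\epsilon+2,\ldots,d-4\}$, a set with $n-1$ elements. For real $c$, put $\kappa=c(d-1)(d-2)-(d-2)^2$, and define $\gamma_i$ and $\Phi_c$ by
$$(1-\kappa t)\prod_{j\in J}(1+j^2t)=\sum_{i=0}^n\gamma_it^i,\qquad
\Phi_c(t)=\frac1{(d-1)!}\sum_{i=0}^nA_{d-1-2i}\,\gamma_i\,t^i.$$
\end{definition}

\begin{proposition}\label{poly}
For every odd $p\ge1$,
$$p^{-d}(U_{p,d}-cU_{p,d-2})=\Phi_c(p^{-2}).$$
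In particular, $\Phi_c(1)=1-c$.
\end{proposition}
\begin{proof}
Let $D=(\partial^2-\kappa)\prod_{j\in J}(\partial^2+j^2)=\sum_i\gamma_i\partial^{2n-2i}$. Repeated use of \eqref{ode} gives
$$D\csc^\epsilon z=(d-3)!\,(\partial^2-\kappa)\csc^{d-2}z=(d-1)!\,(\csc^dz-c\csc^{d-2}z).$$
Apply $D$ to \eqref{mult} and set $z=\pi/2p$. The left side becomes $(d-1)!\,(U_{p,d}-cU_{p,d-2})$. For the right side, note that $\csc(\pi/2+w)=\sec w$ and $\sec^2=\tan'$. So the derivative of order $2m$ of $\csc^\epsilon$ at $\pi/2$ is $A_{2m+\epsilon-1}$, and the right side becomes $\sum_i\gamma_iA_{d-1-2i}\,p^{d-2i}$. The last assertion is the case $p=1$, where $X_1=\{\pi/2\}$.
\end{proof}

\section{Monotonicity of $b_{p,d}$}\label{sec:mono}
\begin{theorem}\label{main}
Let $d\ge1$, and let $3\le p<p'$ be odd integers. Then $b_{p,d}\ge b_{p',d}$, with strict inequality if $d\ge5$. In particular, $e_{HK}(Q_{p,d})$ is a decreasing function of the odd prime $p$.
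\end{theorem}

\subsection{The rule of signs}
\begin{lemma}\label{signs}
Let $d\ge3$ and $c\in\mathbb R$. There is an integer $m\geq 0$ such that $\gamma_i\ge0$ for $i\le m$ and $\gamma_i\le0$ for $i>m$. Consequently, if $\Phi_c'(\xi)=0$ for some $\xi>0$, then $\Phi_c$ is nondecreasing on $[0,\xi]$.
\end{lemma}
\begin{proof}
The coefficients of $1-\kappa t$ have this sign pattern. Suppose that those of $\sum g_it^i$ have it, with index $m$, and multiply by $1+j^2t$. The new coefficient $g_i+j^2g_{i-1}$ is nonnegative for $i\le m$ and nonpositive for $i\ge m+2$. So the pattern persists, with index $m$ or $m+1$. This proves the first claim.

The numbers $A_{d-1-2i}$ are positive, so every term of
$$t^{1-m}\Phi_c'(t)=\frac1{(d-1)!}\sum_i iA_{d-1-2i}\,\gamma_i\,t^{i-m}$$
is nonincreasing for $t>0$. If the sum vanishes at $\xi$, it is therefore nonnegative on $(0,\xi]$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
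For $d\le2$, setting $z=\pi/2p$ in \eqref{mult} gives $U_{p,d}=p^d$, so $b_{p,d}=2$ for all $p$.

Let $d\ge3$ and take $c=2-b_{p,d}$. By \eqref{eq:formula} and Proposition \ref{poly},
$$\Phi_c(p^{-2})=1-c=\Phi_c(1).$$
By Rolle's theorem, $\Phi_c'$ has a zero in $(p^{-2},1)$. By Lemma \ref{signs}, $\Phi_c$ is nondecreasing on $[0,p^{-2}]$, and so $\Phi_c(p'^{-2})\le1-c$. By Proposition \ref{poly} for $p'$, this inequality reads
$$c\,(p'^d-U_{p',d-2})\le p'^d-U_{p',d}.$$
By \eqref{denominator} and \eqref{eq:formula}, it follows that $c\le2-b_{p',d}$, that is, $b_{p',d}\le b_{p,d}$.

If $d\ge5$, then $J$ is nonempty, so the polynomial $\Phi_c$ is not constant. It is then strictly increasing on $[0,p^{-2}]$, and the inequalities above are strict. \qed

\subsection{Bounds and small values of $d$}
The same argument yields part (2) of Conjecture \ref{conj}, and recovers the bounds stated in \cite[\S1]{PSSY}.

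\begin{corollary}
Let $p\ge3$ be odd. Then $b_{p,d}=d/(d-1)$ for $d=2,3,4$, and
$$1+\frac{A_{d-1}}{(d-1)!}<b_{p,d}<\frac d{d-1}\qquad\text{for } d\ge5.$$
\end{corollary}
\begin{proof}
The case $d=2$ was treated above. For $d\geq3$, take $c=2-b_{p,d}$ again. Then $\kappa$ has the sign of $d/(d-1)-b_{p,d}$, and $\Phi_c(p^{-2})=\Phi_c(1)$. For $d=3,4$, the polynomial $\Phi_c$ has degree at most one, so it is constant and $\kappa=0$. For $d\ge5$ it is not constant, so it has a negative coefficient, which forces $\kappa>0$. The lower bound is the inequality $\Phi_c(0)<\Phi_c(p^{-2})$.
\end{proof}

\begin{example}
For $d=5$ we have $\kappa=12c-9$ and $24\,\Phi_c(t)=5+(1-\kappa)t-\kappa t^2$. The condition $\Phi_c(p^{-2})=\Phi_c(1)$ gives $\kappa=1/(2+p^{-2})$. Hence
$$b_{p,5}=1+\frac{5p^2+3}{24p^2+12},$$
in agreement with \cite{WY05}.
\end{example}

\begin{thebibliography}{99}
\bibitem{CR25} J. Castillo-Rey, \emph{Strong Watanabe-Yoshida conjecture for complete intersections}, arXiv:2506.09019.

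\bibitem{CSR} Cox-Steib and Redner, preprint (2026), as described in \cite[Remark 4.3]{Meng26} and \cite[\S1]{PSSY}.

\bibitem{Dow} J. S. Dowker, \emph{On sums of powers of cosecs}, arXiv:1507.01848.

\bibitem{ES05} F. Enescu and K. Shimomoto, \emph{On the upper semi-continuity of the Hilbert-Kunz multiplicity}, J. Algebra \textbf{285} (2005), 222--237.

\bibitem{GM} I. M. Gessel and P. Monsky, \emph{The limit as $p\to\infty$ of the Hilbert-Kunz multiplicity of $\sum x_i^{d_i}$}, arXiv:1007.2004.

\bibitem{Green} J. A. Green, \emph{The modular representation algebra of a finite group}, Illinois J. Math. \textbf{6} (1962), 607--619.

\bibitem{HM93} C. Han and P. Monsky, \emph{Some surprising Hilbert-Kunz functions}, Math. Z. \textbf{214} (1993), 119--135.

\bibitem{Kah} Y. Kahane, \emph{A proof of a conjecture of Watanabe--Yoshida via Ehrhart theory}, arXiv:2512.20442.

\bibitem{Meng25} C. Meng, \emph{Analysis in Hilbert-Kunz theory}, preprint (2025).

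\bibitem{Meng26} C. Meng, \emph{Hilbert-Kunz multiplicity of quadrics decreases}, arXiv:2606.04346.

\bibitem{Mon83} P. Monsky, \emph{The Hilbert-Kunz function}, Math. Ann. \textbf{263} (1983), 43--49.

\bibitem{MT06} P. Monsky and P. Teixeira, \emph{$p$-Fractals and power series II. Some applications to Hilbert-Kunz theory}, J. Algebra \textbf{304} (2006), 237--255.

\bibitem{PSSY} I. Pak, B. Shapiro, I. Smirnov and K. Yoshida, \emph{Hilbert--Kunz multiplicity of quadrics via Ehrhart theory}, arXiv:2508.17915, revised 2026.

\bibitem{PS} G. P\'olya and G. Szeg\H{o}, \emph{Problems and Theorems in Analysis II}, Springer, 1976.

\bibitem{Tri} V. Trivedi, \emph{The Hilbert-Kunz density functions of quadric hypersurfaces}, arXiv:2109.11784.

\bibitem{WY05} K. Watanabe and K. Yoshida, \emph{Hilbert-Kunz multiplicity of three-dimensional local rings}, Nagoya Math. J. \textbf{177} (2005), 47--75.

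\bibitem{Yos} K. Yoshida, unpublished notes, as cited in \cite{Meng26} and \cite{PSSY}.
\end{thebibliography}
\end{document}
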